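% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\NoBlackBoxes
\magnification=\magstep1
\define\Res{\operatorname{Res}}

\topmatter
\title
The vector $k$--constrained KP hierarchy\\
and the rank of a bilinear form
\endtitle
\abstract
We give a short proof of van de Leur's theorem that a point $W$ of Sato's Grassmannian yields a solution of the $n$--vector $k$--constrained KP hierarchy exactly when $z^k$ maps a subspace of codimension $n$ of $W$ into $W$. Both conditions say that one bilinear form has rank at most $n$. The proof covers all formal power series $\tau$--functions, including the polynomial ones of the original theorem.
\endabstract
\endtopmatter

\document

\subheading{\S 1. Introduction}
\vskip 10pt
\noindent
The Gelfand--Dickey hierarchies are the classical reductions of the Kadomtsev--Petviashvili (KP) hierarchy
$$\frac{\partial L}{\partial t_i}=[(L^i)_+,L]\quad(i\ge1),\qquad
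L=\partial+u_1\partial^{-1}+u_2\partial^{-2}+\cdots.$$
Here $\partial=\partial/\partial t_1$. For a pseudo--differential operator $A$ we write $A_+$ for its differential part, $A_-$ for $A-A_+$, $A^*$ for its adjoint and $\Res_\partial A$ for the coefficient of $\partial^{-1}$. In Sato's theory [S], a point $W$ of an infinite Grassmannian, which is a space of Laurent series in $z$, determines a $\tau$--function and hence a solution $L$. The $k$--th Gelfand--Dickey condition $(L^k)_-=0$ then becomes $z^kW\subset W$.

A weaker condition was studied by Sidorenko and Strampp [SS]. Fix $k\ge1$ and $n\ge0$. A solution $L$ satisfies the {\it $n$--vector $k$--constrained KP hierarchy} if there are functions $q_j,r_j$, $1\le j\le n$, with
$$(L^k)_-=\sum_{j=1}^n q_j\partial^{-1}r_j,\tag{1.1}$$
$$\frac{\partial q_j}{\partial t_i}=(L^i)_+(q_j),\qquad
\frac{\partial r_j}{\partial t_i}=-(L^i)_+^*(r_j)\qquad(i\ge1).\tag{1.2}$$
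Van de Leur [L, Theorem 4.4] proved, for polynomial $\tau$, $\tau q_j$ and $\tau r_j$, that this is equivalent to
$$z^kW'\subset W\quad\text{for some subspace }W'\subset W\text{ of codimension }n.\tag{1.3}$$
His proof starts from a theorem of Zhang and Cheng [ZC], which replaces (1.1--2) by four families of bilinear equations. He then solves these equations in the semi--infinite wedge space.

Helminck and van de Leur [HL] gave a second proof, for the Grassmannian of Segal and Wilson [SW]. In one direction they attach $n$ new points of the Grassmannian to $W$, extract the $r_j$ from the wave functions of these points, and compute the flows of the $r_j$ separately. In the other direction they show that Darboux transforms of the dressing operator satisfy the Sato--Wilson equations and again define points of the Grassmannian. Aratyn [A] treats Sato's Grassmannian by means of Wronskians, bilinear concomitants and squared eigenfunction potentials (see also [ANP]). For Wronskian $\tau$--functions there is a related criterion of Oevel and Strampp [OS].

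We will show that (1.1) and (1.3) both say that the bilinear form
$$(f,g)\mapsto\Res_z z^kfg$$
has rank at most $n$, where $f$ runs through $W$ and $g$ through the space spanned by the wave function of $W$. One implication is then the vanishing of minors, and the other is a choice of dual bases. The flows (1.2) need no computation, because our $q_j$ and $r_j$ are constant linear functionals of the wave function and its adjoint. We use no result on the constrained hierarchy, no Darboux transformation and no auxiliary solution of the KP hierarchy. Section 2 recalls Sato's correspondence, and the proof is in \S\S 3--4.

Several ingredients are known. Evaluated on the two wave functions, our form is the left hand side of one of the bilinear equations of [CZ,ZC]. The residue formulas of \S 3 are standard, and so is their use in passing from that equation to (1.1); see [FCW, \S 2.1] for a recent account. Pairing a wave function with a fixed vector is how the $q_j$ are obtained in [HL], and a similar device gives the $r_j$ in [A]. What we add is the rank argument, which gives both implications and makes the other constructions unnecessary.

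\vskip 10pt
\subheading{\S 2. Sato's Grassmannian and the wave functions}
\vskip 10pt
\noindent
This section is classical and concerns only the unconstrained hierarchy. Let $H=\Bbb C((z^{-1}))$, with the pairing $\langle f,g\rangle=\Res_z fg$, the coefficient of $z^{-1}$ in $fg$. The Grassmannian $Gr_m$ consists of the subspaces $W\subset H$ whose projection to $\Bbb C[z]$ is Fredholm of index $m$. The points considered in [L], where $z$ is called $t$, are the spaces of Laurent polynomials that contain some $z^N\Bbb C[z]$ with finite codimension.

A point $W\in Gr_m$ has a basis $w_1,w_2,\ldots$ of monic series of degrees $d_1<d_2<\cdots$, with $d_s=s-1-m$ for large $s$. Its $\tau$--function is the nonzero series
$$\tau=\sigma(w_1\wedge w_2\wedge\cdots)\in\Bbb C[[t]],\qquad t=(t_1,t_2,\ldots).$$
Here $\sigma$ is the boson--fermion correspondence. It sends $z^{e_1}\wedge z^{e_2}\wedge\cdots$, where $e_s=s-1-m-\lambda_s$ for a partition $\lambda$, to the Schur polynomial $S_\lambda(t)$. For the points considered in [L], $\tau$ is a polynomial. Replacing $W$ by $z^mW\in Gr_0$ changes neither $\tau$ nor condition (1.3), so we assume from now on that $m=0$.

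By a function we mean an element of the field of fractions of $\Bbb C[[t]]$. With $\xi=\sum_i t_iz^i$ and $[z]=(z,z^2/2,z^3/3,\ldots)$, the wave function and its adjoint are
$$\psi=\frac{\tau(t-[z^{-1}])}{\tau(t)}e^{\xi},\qquad
\psi^*=\frac{\tau(t+[z^{-1}])}{\tau(t)}e^{-\xi}.$$
Write $\psi=Pe^\xi$ with $P=1+p_1\partial^{-1}+\cdots$, using the rule $\partial^ie^{\pm\xi}=(\pm z)^ie^{\pm\xi}$. The solution corresponding to $W$ is $L=P\partial P^{-1}$. It satisfies [DJKM]
$$\psi^*=(P^*)^{-1}e^{-\xi},\qquad
\frac{\partial\psi}{\partial t_i}=(L^i)_+\psi,\qquad
\frac{\partial\psi^*}{\partial t_i}=-(L^i)_+^*\psi^*.\tag{2.1}$$

Both $\tau\psi$ and $\tau\psi^*$ lie in $H[[t]]$, so their Taylor coefficients at $t=0$ are elements of $H$. Let $U\subset H$ be the span of the Taylor coefficients of $\tau\psi$. One recovers $W$ as follows (cf\. [S] and [N, \S 4]).

\proclaim{Proposition 2.1}
The Taylor coefficients of $\tau\psi^*$ span $W$, and
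$$W=\{f\in H\mid\langle f,U\rangle=0\}.$$
\endproclaim

\demo{Proof}
Conventions vary, so we recall the reason. The vertex operator formulas for wedging and contracting ([DJKM], [KR, Lecture 5]) read
$$\aligned
\langle f,\tau\psi\rangle&=\sigma(f\wedge w_1\wedge w_2\wedge\cdots),\\
\tau\psi^*&=\sum_{s\ge1}(-1)^{s+1}w_s(z)\,
\sigma(w_1\wedge\cdots\wedge w_{s-1}\wedge w_{s+1}\wedge\cdots).
\endaligned\tag{2.2}$$
The first expression vanishes exactly when $f\in W$. In the second, the power series multiplying $w_s$ starts in degree $d_s+c$, where $\deg t_i=i$ and $c$ does not depend on $s$. These degrees increase strictly. Hence every Taylor coefficient is a finite combination of the $w_s$ and, by induction on $s$, every $w_s$ is a combination of Taylor coefficients.\hfill$\square$
\enddemo

We extend the pairing coefficient by coefficient to $H[[t]]$, and then allow denominators from $\Bbb C[[t]]$. It is bilinear over functions. Since $H[[t]]$ is a commutative ring, factors $e^\xi$ and $e^{-\xi}$ may be cancelled inside it.

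\vskip 10pt
\subheading{\S 3. Two residue formulas}
\vskip 10pt
\noindent
The following lemma contains all the operator calculus that we need. Its first formula goes back to [DJKM].

\proclaim{Lemma 3.1}
For differential operators $D,E$ in $\partial$ and functions $q,r$,
$$\align
\Res_\partial DL^kE^*&=\langle z^kE\psi^*,D\psi\rangle,\tag{3.1}\\
\Res_\partial Dq\partial^{-1}rE^*&=D(q)E(r).\tag{3.2}
\endalign$$
\endproclaim

\demo{Proof}
Write $DP\partial^k=\sum a_i\partial^i$ and $E(P^*)^{-1}=\sum b_j\partial^j$. Then
$$DL^kE^*=\sum_{i,j}(-1)^ja_i\partial^{i+j}b_j,\qquad
z^k(D\psi)(E\psi^*)=\sum_{i,j}(-1)^ja_ib_jz^{i+j}.$$
In both sums only the terms with $i+j=-1$ contribute to the residue, and each contributes $(-1)^ja_ib_j$. This proves (3.1).

Next, $Dq=D(q)+D_1\partial$ and $rE^*=(Er)^*=E(r)+\partial E_1$ for some differential operators $D_1,E_1$. So $Dq\partial^{-1}rE^*$ differs from $D(q)\partial^{-1}E(r)$ by a differential operator, which proves (3.2).\hfill$\square$
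\enddemo

\vskip 10pt
\subheading{\S 4. Identification of the constraint with a rank condition}
\vskip 10pt
\noindent
Put $B(f,g)=\langle z^kf,g\rangle$, and let $d\le\infty$ be the rank of $B$ on $W\times U$. This is the rank of its matrix with respect to any spanning sets of $W$ and $U$. By Proposition 2.1, an element $f\in W$ satisfies $B(f,U)=0$ exactly when $z^kf\in W$. Therefore
$$d=\dim W/W_k,\qquad\text{where}\quad W_k=\{f\in W\mid z^kf\in W\}.\tag{4.1}$$

\proclaim{Proposition 4.1}
If $(1.1)$ holds for some functions $q_j,r_j$, then $d\le n$.
\endproclaim

\demo{Proof}
Let $\alpha,\beta$ run over the multi--indices for the variables $t$. By repeated use of (2.1), there are differential operators $D_\alpha,E_\beta$ in $\partial$ with
$$\partial_t^\alpha(\tau\psi)=D_\alpha\psi,\qquad
\partial_t^\beta(\tau\psi^*)=E_\beta\psi^*.$$
Since $D_\alpha(L^k)_+E_\beta^*$ has no residue, Lemma 3.1 and (1.1) give
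$$B\bigl(\partial_t^\beta(\tau\psi^*),\partial_t^\alpha(\tau\psi)\bigr)
=\Res_\partial D_\alpha L^kE_\beta^*
=\sum_{j=1}^nD_\alpha(q_j)E_\beta(r_j).$$
Regard this as a matrix indexed by $\beta$ and $\alpha$. The right hand side shows that all its minors of size $n+1$ vanish. The left hand side shows that its entries lie in $\Bbb C[[t]]$, so we may put $t=0$, even if $\tau(0)=0$. The result is the matrix of $B$ on spanning sets of $W$ and $U$. Hence $d\le n$.\hfill$\square$
\enddemo

Now suppose that $d$ is finite, and let $f_1,\ldots,f_d$ be a basis of $W$ modulo $W_k$. The functionals $B(f_j,\cdot)$ on $U$ are linearly independent, so there are $g_1,\ldots,g_d\in U$ with $B(f_i,g_j)=\delta_{ij}$.

\proclaim{Proposition 4.2}
The functions
$$q_j=B(f_j,\psi),\qquad r_j=B(\psi^*,g_j)\qquad(1\le j\le d)\tag{4.2}$$
satisfy $(1.1)$ and $(1.2)$ with $n=d$.
\endproclaim

\demo{Proof}
Since $f_j$ and $g_j$ do not depend on $t$, (1.2) follows at once from (2.1).

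For $f\in W$ and $g\in U$ we have
$$B(f,g)=\sum_{j=1}^dB(f_j,g)B(f,g_j),$$
because this holds for $f=f_i$ and for $f\in W_k$. Up to powers of $\tau$, the series $\psi^*$ and $\partial^i\psi$ have their Taylor coefficients in $W$ and $U$ respectively. We may therefore substitute them for $f$ and $g$. By Lemma 3.1 we obtain, for all $i\ge0$,
$$\Res_\partial\partial^iL^k=B(\psi^*,\partial^i\psi)
=\sum_{j=1}^d\partial^i(q_j)\,r_j
=\Res_\partial\partial^i\sum_{j=1}^dq_j\partial^{-1}r_j.$$
So $A=L^k-\sum_jq_j\partial^{-1}r_j$ satisfies $\Res_\partial\partial^iA=0$ for all $i\ge0$. If $A_-$ had a nonzero leading term $a\partial^{-i-1}$, then $\Res_\partial\partial^iA$ would equal $a$. Hence $A_-=0$, which is (1.1).\hfill$\square$
\enddemo

Together the two propositions give van de Leur's theorem, for every point of Sato's Grassmannian.

\proclaim{Theorem 4.3}
Let $W\in Gr_m$. The corresponding operator $L$ solves the $n$--vector $k$--constrained KP hierarchy if and only if $W$ satisfies $(1.3)$. When this holds and $\tau$ is a polynomial, one can choose all $\tau q_j$ and $\tau r_j$ to be polynomials.
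\endproclaim

\demo{Proof}
Condition (1.3) asks for a subspace of $W_k$ of codimension $n$ in $W$. As $W$ is infinite dimensional, (4.1) shows that one exists exactly when $d\le n$. Proposition 4.1 now gives the necessity of (1.3). Proposition 4.2 gives its sufficiency, with $q_j=r_j=0$ for $d<j\le n$.

If $\tau$ is a polynomial, then $\tau(t\pm[z^{-1}])\in\Bbb C[t,z^{-1}]$. Hence $W$ and $U$ consist of Laurent polynomials, and the coefficient of each power of $z$ in $\tau\psi$ or $\tau\psi^*$ is a polynomial in $t$. By (4.2), $\tau q_j$ and $\tau r_j$ are finite linear combinations of these coefficients.\hfill$\square$
\enddemo

Proposition 4.1 made no use of (1.2), so we have also proved the following (compare [A, Lemma 3.2]).

\proclaim{Corollary 4.4}
If $L$ satisfies $(1.1)$ with arbitrary functions $q_j,r_j$, then it also satisfies $(1.1)$ with functions that obey $(1.2)$. In either case the least possible number of terms is $\dim W/W_k$.
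\endproclaim

\vskip 10pt
\subheading{\S 5. Schur polynomials as solutions}
\vskip 10pt
\noindent
We illustrate (4.2) on the simplest of the polynomial solutions described in [L, \S 5]. Let $\tau=S_\lambda$ and $M=\{s-1-\lambda_s\mid s\ge1\}$. Then $W$ is spanned by the $z^e$ with $e\in M$, and by (2.2) $U$ is spanned by the $z^{-1-e}$ with $e\notin M$. Thus $d$ is the number of $e\in M$ with $e+k\notin M$. Each such $e$ gives a dual pair $f=z^e$, $g=z^{-1-e-k}$, and contributes to (1.1) the term with
$$q=\Res_z z^{e+k}\psi,\qquad r=\Res_z z^{-1-e}\psi^*.$$

For instance, let $\tau=t_1$ and $k=1$. Then $M=\{-1,1,2,\ldots\}$, and only $e=-1$ contributes. We find $q=-t_1^{-1}$ and $r=t_1^{-1}$, in agreement with the direct computation
$$L=(\partial-t_1^{-1})\,\partial\,(\partial-t_1^{-1})^{-1}
=\partial-t_1^{-1}\partial^{-1}t_1^{-1}.$$

\vskip 10pt
\subheading{References}
\vskip 10pt
\parindent=0pt
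\parskip=4pt

[A] H. Aratyn, On Grassmannian description of the constrained KP hierarchy, J. Geom. Phys. 30 (1999), 295--312; solv-int/9805006.

[ANP] H. Aratyn, E. Nissimov and S. Pacheva, Method of squared eigenfunction potentials in integrable hierarchies of KP type, Comm. Math. Phys. 193 (1998), 493--525; solv-int/9701017.

[CZ] Y. Cheng and Y.-J. Zhang, Bilinear equations for the constrained KP hierarchy, Inverse Problems 10 (1994), L11--L17.

[DJKM] E. Date, M. Jimbo, M. Kashiwara and T. Miwa, Transformation groups for soliton equations, in: Nonlinear integrable systems---classical theory and quantum theory, World Scientific, 1983, 39--119.

[FCW] X. Fan, J. Cheng and J. Wang, Tau functions of the constrained matrix KP hierarchy, arXiv:2607.25596.

[HL] G. F. Helminck and J. W. van de Leur, An analytic description of the vector constrained KP hierarchy, Comm. Math. Phys. 193 (1998), 627--641; solv-int/9706004.

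[KR] V. G. Kac and A. K. Raina, Bombay lectures on highest weight representations of infinite dimensional Lie algebras, World Scientific, 1987.

[L] J. van de Leur, The vector $k$--constrained KP hierarchy and Sato's Grassmannian, J. Geom. Phys. 23 (1997), 83--96; q-alg/9609001.

[N] A. Nakayashiki, Sigma function as a tau function, Int. Math. Res. Not. (2010), 373--394; arXiv:0904.0846.

[OS] W. Oevel and W. Strampp, Wronskian solutions of the constrained KP hierarchy, J. Math. Phys. 37 (1996), 6213--6219.

[S] M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, RIMS K\^oky\^uroku 439 (1981), 30--46.

[SS] J. Sidorenko and W. Strampp, Multicomponent integrable reductions in the Kadomtsev--Petviashvili hierarchy, J. Math. Phys. 34 (1993), 1429--1446.

[SW] G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IHES 61 (1985), 5--65.

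[ZC] Y.-J. Zhang and Y. Cheng, Solutions for the vector $k$--constrained KP hierarchy, J. Math. Phys. 35 (1994), 5869--5884.

\enddocument
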